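\documentclass[reqno,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ima}{Im}
\DeclareMathOperator{\Ho}{H}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\Sh}{Sh}
\newcommand{\ot}{\otimes}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ba}{\mathbf a}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}

\begin{document}

\title{Cyclic Homology of Weak Crossed Products through Ordered Words}
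\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guccione, Guccione and Valqui showed that a small mixed complex computes the Hochschild,
cyclic, negative and periodic homologies of a weak crossed product $E$ with arbitrary
cocycle. We give a short proof of this theorem, for the same complex and the same comparison
maps. It uses only a factorization $E=A\ot_K W$. One induction builds the resolution and its
contraction, and an invariant subspace replaces the computation of the comparison maps. We
also recover the leading terms of both differentials and the two associated spectral sequences.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The cyclic homology of the smash product of an algebra with a group is approximated by a
spectral sequence of Feigin and Tsygan~\cite{FT}, which Getzler and Jones~\cite{GJ} derived
from an Eilenberg--Zilber theorem for cylindrical modules. Their approach extends to more
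general smash products~\cite{AK,ZH}. A second method, which allows arbitrary cocycles, was
developed in~\cite{GG,CGG,CGGV}. One builds a small bimodule resolution $X$, compares it with
the bar resolution by maps $\phi$, $\psi$ and a homotopy $\omega$, and transports the Connes
operator~$B$. Guccione, Guccione and Valqui~\cite{GGV} carried this out for the weak crossed
products of~\cite{AFGR,FGR}. Their main result, \cite[Theorem~6.3]{GGV}, says that
$\wh\psi B\wh\phi$ turns the small Hochschild complex into a mixed complex, which is an
explicit deformation retract of the canonical one. It rests on the identity
$B\wh\omega B\wh\phi=0$. To reach this identity they construct the differential and the
contraction of $X$ by nested recursions, study their components by further inductions, and
compute $\psi$ and $\phi\psi$ on six families of tensors in an appendix.

We prove the same theorem (Theorem~\ref{main} below) without these computations. Three
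observations make this possible. First, all that matters about the crossed product is that
$E=A\ot_K W$ for a subbimodule $W$ containing $1$. Second, there is an obvious operator $h$ on
$X$, which splits the last tensor factor as $aw$, and the operator $1-dh$ lowers the number of
factors from $W$ modulo $\ima h$. So the contraction of $X$ is a finite geometric series.
Third, $B\wh\omega B\wh\phi=0$ is a statement about left coefficients. It follows from the
invariance of one subspace of $X$ and requires no formula for $\psi$ or $\omega$.

Several ideas come from elsewhere. The complex, the recursions for the comparison maps and
the reduction to $B\wh\omega B\wh\phi=0$ are those of~\cite{CGG,CGGV,GGV}. Defining a
differential and a contraction simultaneously is Anick's method~\cite{An}, adapted to bimodules
in~\cite{Ko}; our ordered words play the role of his chains. Similar geometric series occur in
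algebraic Morse theory~\cite{JW,S}, which was applied to the twisted Eilenberg--Zilber theorem
in~\cite{RS}. We use no result from these theories, since here there are no bases: $K$ is
arbitrary, and $A\to E$ need not be injective. The formulas in Theorem~\ref{main} are the ones
predicted by the perturbation lemma~\cite{C}, whose use in cyclic homology goes back
to~\cite{Ka} (see also~\cite{KR}). We check them directly.

Section~1 reduces weak crossed products to factorizations. Section~2 constructs the resolution
and Section~3 proves the theorem. In Section~4 we compute the differentials, verify that our
maps are exactly those of~\cite{GGV}, and deduce the two spectral sequences converging to
cyclic homology. No homological result of~\cite{GG,CGG,CGGV,GGV} is used. The side results
of~\cite{GGV}, such as those on cup and cap products, are not treated here.

\section{Preliminaries}

Algebras are associative and unitary over a field $k$, and subalgebras contain the unit. We
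fix a subalgebra $K$ of an algebra $A$ and write $\ot$ for $\ot_K$. Composition of maps is
denoted by juxtaposition, and identity maps by $1$.

\subsection{Weak crossed products as factorizations}

A weak crossed product $E=A\times_\chi^{\mathcal F}V$ is given by a vector space $V$ and maps
$\chi\colon V\ot_kA\to A\ot_kV$, $\mathcal F\colon V\ot_kV\to A\ot_kV$ and
$\nu\colon k\to A\ot_kV$, subject to the twisting, preunit, cocycle and twisted module
conditions. We need only the basic description of this algebra
\cite[Remark~3.10, Theorem~3.11 and Corollary~3.12]{FGR}. The map
$\nabla(a\ot_kv)\coloneqq a\cdot\chi(v\ot_k1)$ is a left $A$-linear idempotent with image $E$.
The product of $E$ is left $A$-linear and has unit $\nu(1)$. The algebra morphism
$\jmath(a)\coloneqq a\cdot 1_E$ and the map $\gamma(v)\coloneqq\nabla(1\ot_kv)$ satisfy
\[
\gamma(v)\jmath(a)=\chi(v\ot_ka)\qquad\text{and}\qquad
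\gamma(v)\gamma(v')=\mathcal F(v\ot_kv').
\]
We omit $\jmath$ in products. A subalgebra $S$ of $A$ is \emph{stable} if
$\chi(V\ot_kS)\subseteq S\ot_kV$. The hypotheses of \cite[Theorem~6.3]{GGV} are that $K$ is
stable and $1_E\in K\ot_kV$.

\begin{lemma}\label{factor}
Under these hypotheses $W\coloneqq K\gamma(V)$ has the following property:
\begin{equation}\label{F}
\text{$W$ is a $K$-subbimodule of $E$, \ $1\in W$, \ and multiplication $A\ot W\to E$ is bijective.}
\end{equation}
If $S$ is a stable subalgebra and $\ima\mathcal F\subseteq S\ot_kV$, then $R\coloneqq KSK$
satisfies
\begin{equation}\label{R}
WW\subseteq RW\qquad\text{and}\qquad WR\subseteq RW.
\end{equation}
\end{lemma}

\begin{proof}
The map $\nabla$ restricts to an idempotent of $K\ot_kV$ with image $W$, and is recovered from
this restriction by applying $A\ot-$. This gives the bijection. For every subalgebra $S$ we have
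$E\cap(S\ot_kV)\subseteq\nabla(S\ot_kV)=S\gamma(V)$. Hence $1\in W$,
$\gamma(V)K\subseteq K\gamma(V)$, $\gamma(V)S\subseteq S\gamma(V)$ and
$\gamma(V)\gamma(V)\subseteq S\gamma(V)$. The remaining assertions follow.
\end{proof}

From now on $\jmath\colon A\to E$ is any algebra morphism, $W$ satisfies~\eqref{F}, and $R$ is a
$K$-subbimodule of $A$ satisfying~\eqref{R}. One can always take $R=A$, and this suffices for
the main theorem. Other choices only sharpen error terms.

\subsection{Mixed complexes}

A \emph{mixed complex} $(Y,b,B)$ is a non-negatively graded vector space with maps $b$ and $B$
of degrees $-1$ and $1$, such that $bb=BB=bB+Bb=0$. Let $t$ be a variable of degree $-2$ (it is
$u^{-1}$ in~\cite{GGV}). The \emph{periodic}, \emph{negative}, \emph{cyclic} and
\emph{Hochschild} homologies of $Y$ are the homologies of
\begin{equation}\label{four}
Y((t)),\qquad Y[[t]],\qquad Y((t))/tY[[t]]\qquad\text{and}\qquad Y[[t]]/tY[[t]],
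\end{equation}
respectively, with differential $b+tB$.

Let $\ov E\coloneqq E/\jmath(K)$ and let $C_n\coloneqq E\ot\ov E^{\ot n}\ot E$ be the normalized
bar resolution, with its usual differential $b'$ and augmented by $C_{-1}\coloneqq E$. For
$\bx=(x_1,\dots,x_n)$ put $[\bx]\coloneqq1\ot\ov x_1\ot\cdots\ot\ov x_n\ot1$, and let $\Lambda$
be the $K$-subbimodule of $C$ generated by these brackets. The map $\xi(c)\coloneqq(-1)^{n+1}c\ot1$,
for $c\in C_n$, is an $(E,K)$-linear contraction of $C$, and
\begin{equation}\label{xi}
\ima\xi=E\Lambda,\qquad\xi(E\Lambda)=0,\qquad\xi(\Lambda E)\subseteq\Lambda.
\end{equation}
A hat denotes the functor $E\ot_{E^e}-$, applied in degrees $n\ge0$. It identifies $xc$ with $cx$
for $x\in E$, and we use the same symbol for an element and its class. The four homologies of
the $K$-algebra $E$ are those of $(\wh C,b,B)$, where $b\coloneqq\wh{b'}$ and
\begin{equation}\label{B}
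B\bigl(x_0[\bx]\bigr)\coloneqq\sum_{\bx=(\mathbf y,\mathbf z)}(-1)^{n|\mathbf z|}[\mathbf z,x_0,\mathbf y].
\end{equation}
Here $|\mathbf z|$ is the length of $\mathbf z$, and the sum runs over the $n+1$ ways of cutting
$\bx$ in two. Note that $B$ kills the classes of elements of $\Lambda$.

\section{A resolution built from ordered words}

Put $\ov A\coloneqq A/K$, $\ov W\coloneqq W/\jmath(K)$ and $\wt E\coloneqq E/\jmath(A)$.
By~\eqref{F} and right exactness, $\wt E\simeq A\ot\ov W$. Therefore
\begin{equation}\label{X}
X_{rs}\coloneqq E\ot_A\wt E^{\ot_As}\ot\ov A^{\ot r}\ot E\ \simeq\
E\ot\ov W^{\ot s}\ot\ov A^{\ot r}\ot E.
\end{equation}
Set $X_n\coloneqq\bigoplus_{r+s=n}X_{rs}$ for $n\ge0$, and $X_{-1}\coloneqq E$.

\begin{notation}
We use the following terms and symbols.
\begin{enumerate}
\item A \emph{letter} is an element of the disjoint union of $A$ and $W$, and a \emph{word} is
a finite sequence of letters. Its \emph{height} is its number of $W$-letters. A word is
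\emph{ordered} if it has the form $(\bw,\ba)=(w_1,\dots,w_s,a_1,\dots,a_r)$, with $w_i\in W$ and
$a_j\in A$.

\item For $x_i\in E$ and $a_j\in A$ we write
\[
\la x_1,\dots,x_s;a_1,\dots,a_r\ra\coloneqq
1\ot_A\wt x_1\ot_A\cdots\ot_A\wt x_s\ot\ov a_1\ot\cdots\ot\ov a_r\ot1.
\]
For a word $\bp$, we put $\la\bp\ra\coloneqq\la\bw;\ba\ra$ if $\bp=(\bw,\ba)$ is ordered, and
$\la\bp\ra\coloneqq0$ otherwise.

\item $G$ is the left $E$-module generated by the $\la\bp\ra$. By~\eqref{X} it is the span of all
tensors $g\ot1$. Its part with $r>0$ is denoted by $G^+$.

\item $N^s$ is the $k$-span of the products $\la\bp\ra w$, where $w\in W$ and $\bp$ has height at
most $s$ and contains an $A$-letter. Requiring an $A$-letter that belongs to $R$ defines
$N_R^s\subseteq N^s$. Both spaces are zero for $s<0$.
\end{enumerate}
\end{notation}

Define an $(E,K)$-linear map $h\colon X_n\to X_{n+1}$ by $h(x)\coloneqq x\ot1$ on $X_{-1}$ and,
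using~\eqref{F}, by
\begin{equation}\label{h}
h(g\ot aw)\coloneqq(-1)^{n+1}\bigl(g\ot\ov a\ot w+\delta_{r0}\,g\ot_A\wt{aw}\ot1\bigr)
\qquad\text{on }X_{rs}.
\end{equation}
Here and below, a term preceded by $\delta_{r0}$ is present only when $r=0$. For a word $\bp$ of
length $n$ and a letter $q$, the definition gives
\begin{equation}\label{hprop}
h(\la\bp\ra q)=(-1)^{n+1}\la\bp,q\ra\qquad\text{and}\qquad
h(g\ot aw)=h(g\ot a)w+\delta_{r0}\,h(ga\ot w).
\end{equation}
Consequently
\[
U\coloneqq\ima h=G+G^+W\qquad\text{and}\qquad h(U)=0.
\]

\begin{theorem}\label{res}
Let $d$ be the multiplication on $X_0$ and let $\sigma\coloneqq h$ on $X_{-1}$. For $n\ge0$, the
formulas
\begin{align}
d\la\bp,q\ra&\coloneqq(-1)^{n+1}(1-\sigma d)(\la\bp\ra q)
&&\text{for $(\bp,q)$ ordered of length $n+1$},\label{d}\\
\sigma&\coloneqq\textstyle\sum_{j=0}^nh(1-dh)^j&&\text{on $X_n$},\label{sigma}
\end{align}
recursively define an $E$-bimodule map $d$ and an $(E,K)$-linear map $\sigma$, which satisfy
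\[
dd=0,\qquad d\sigma+\sigma d=1,\qquad\sigma h=0\qquad\text{and}\qquad\sigma dh=h.
\]
Moreover, let $\bp$ be an ordered word of length $n$ and height $s$, let $q$ be a letter, and let
$x\in E$. Then:
\begin{enumerate}
\item $d\la\bp,q\ra\equiv(-1)^{n+1}\la\bp\ra q$ modulo $G+N^{s-1}$, if $(\bp,q)$ is ordered.
\item $\sigma(\la\bp\ra q)=(-1)^{n+1}\la\bp,q\ra$.
\item $\sigma(\la\bp\ra x)\equiv h(\la\bp\ra x)$ modulo $N_R^{s-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
In any degree in which they hold, items~(2) and~(3) imply
\begin{equation}\label{inv}
\sigma(GA)\subseteq G^+,\qquad\sigma(GW)\subseteq G,\qquad
\sigma(N^sE)\subseteq N^s,\qquad\sigma(N_R^sE)\subseteq N_R^s.
\end{equation}
Let $n\ge0$. Suppose that $d$ has been built on $X_{\le n}$ and $\sigma$ on $X_{<n}$, with all the
stated properties; for $n=0$ these are obvious. In particular $\sigma d=1$ on $U\cap X_n$. Below,
$\bp$ is ordered of length $n$ and height $s$, and $\la\bp\ra=g\ot1\in X_{rs}$.

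\smallskip\noindent\emph{The differential.}
The right side of~\eqref{d} is $K$-balanced and $K$-linear at both ends. It vanishes when $q$
comes from $K$, because $\la\bp\ra K\subseteq U$. By~\eqref{X} it defines a bimodule map on
$X_{n+1}$. We have $dd=0$ there, since $d(1-\sigma d)=\sigma dd=0$ on $X_n$.

Put $y_q\coloneqq\sigma d(\la\bp\ra q)\in U$. We claim that, for $(\bp,q)$ ordered and $a\in A$,
\begin{equation}\label{y}
y_q\in G+N^{s-1}\qquad\text{and}\qquad y_a-\delta_{r0}\,ga\ot1\in G^++N^{s-1}.
\end{equation}
The first assertion is item~(1). If $n=0$, then $y_q=q\ot1$ and the claim holds. Otherwise write
$\bp=(\bp',p)$. By item~(1) for $\bp'$,
\[
y_q=(-1)^n\sigma(\la\bp'\ra pq)+\sigma(vq)\qquad\text{with }v\in G+N^{s-1}.
\]
By~\eqref{inv}, $\sigma(vq)$ lies in $G+N^{s-1}$, and in $G^++N^{s-1}$ if $q$ is an $A$-letter.
If $r>0$, then $p$ and $q$ are $A$-letters, so the first term lies in $G^+$. If $r=0$, then $\bp'$
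consists of $s-1$ letters from $W$. By item~(3) the first term is then congruent modulo $N^{s-1}$ to
$\la\bp',pq;\,\ra\in G$, which equals $ga\ot1$ when $q=a$. This proves~\eqref{y}.

\smallskip\noindent\emph{The reduction.}
Let $T\coloneqq1-dh$ on $X_n$. It is left $E$-linear and is the identity on $U$. If $(\bp,q)$ is
ordered, then $T(\la\bp\ra q)=y_q\in U$, by~\eqref{hprop} and~\eqref{d}. If it is not, then
$\la\bp\ra q\in G^+W\subseteq U$. Thus $T(GA+GW)\subseteq U$. Now the second equality
in~\eqref{hprop}, the right linearity of $d$ and~\eqref{y} give
\[
T(g\ot aw)=(y_a-\delta_{r0}\,ga\ot1)w+\delta_{r0}\,T(ga\ot w)\in U+N^{s-1}W.
\]
The space $N^{s-1}W$ is spanned by right multiples of words of height less than $s$. So we can
iterate:
\begin{equation}\label{T}
T^j(\la\bp\ra E)\subseteq U+N^{s-j}W\quad\text{for }j\ge1,\qquad\text{and hence}\qquad
T^{n+1}(X_n)\subseteq U.
\end{equation}

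\smallskip\noindent\emph{The contraction.}
Define $\sigma=\sum_{j=0}^nhT^j$ on $X_n$. It kills $U$. Since $dh=1-T$, the sums telescope:
\[
\sigma dh=h-hT^{n+1}=h\qquad\text{and}\qquad d\sigma=1-T^{n+1}.
\]
Since $\sigma d=1$ on $U\cap X_n$ and $dT=d$, we have $T^{n+1}=\sigma dT^{n+1}=\sigma d$. So
$d\sigma+\sigma d=1$ on $X_n$. Item~(2) holds because $T(\la\bp\ra q)\in U$. Finally,
by~\eqref{T}, $(\sigma-h)(\la\bp\ra x)$ lies in $h(N^{s-1}W)$. This space is contained in
$N_R^{s-1}$ because $WW\subseteq RW$, which proves item~(3).
\end{proof}

\subsection{Comparison with the bar resolution}

Define $E$-bimodule maps $\phi\colon X\to C$, $\psi\colon C\to X$ and
$\omega\colon C_*\to C_{*+1}$ by $\phi=\psi=1$ and $\omega=0$ in degree $-1$, and by
\begin{equation}\label{comp}
\phi\la\bp\ra\coloneqq\xi\phi d\la\bp\ra,\qquad
\psi[\bx]\coloneqq\sigma\psi b'[\bx],\qquad
\omega[\bx]\coloneqq\xi(\phi\psi-1-\omega b')[\bx].
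\end{equation}
In degree $0$ we get $\phi=\psi=1$ and $\omega=0$. By construction
\begin{equation}\label{gens}
\phi(G)\subseteq E\Lambda,\qquad\psi(E\Lambda)\subseteq U,\qquad\omega(E\Lambda)\subseteq E\Lambda.
\end{equation}

\begin{proposition}\label{sdr}
The maps $\phi$ and $\psi$ are chain maps, and
\[
b'\omega+\omega b'=\phi\psi-1,\qquad\psi\phi=1,\qquad\psi\omega=0,\qquad\omega\phi=0,\qquad
\omega\omega=0.
\]
\end{proposition}

\begin{proof}
By induction on the degree, each formula in~\eqref{comp} applies a contraction to a cycle, and
therefore produces an element whose boundary is that cycle. This shows that $\phi$ and $\psi$ are
chain maps and gives the first equality.

Take for $f$ the maps $\psi\phi-1$, $\psi\omega$, $\omega\phi$ and $\omega\omega$, in this order.
Each one vanishes in degree $-1$ and, by the equalities already proved, commutes with the
differentials $\partial$ up to sign. By~\eqref{gens} it sends every generator $e$ (an element
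$\la\bp\ra$ or $[\bx]$) into the kernel of the contraction $\kappa$ of its target. So
$f(e)=\kappa\partial f(e)=\pm\kappa f(\partial e)$, and $f=0$ by induction on the degree.
\end{proof}

For $\bx$ of length $n$ we have $b'[\bx,y]\equiv(-1)^{n+1}[\bx]y$ modulo $E\Lambda$.
By~\eqref{gens}, the last two recursions in~\eqref{comp} therefore reduce to
\begin{equation}\label{rec}
\psi[\bx,y]=(-1)^{n+1}\sigma\bigl(\psi[\bx]\,y\bigr)\qquad\text{and}\qquad
\omega[\bx,y]=\xi\phi\psi[\bx,y]+(-1)^n\xi\bigl(\omega[\bx]\,y\bigr).
\end{equation}
In particular, by Theorem~\ref{res}(2),
\begin{equation}\label{psiword}
\psi[\bp]=\la\bp\ra\qquad\text{for every word $\bp$.}
\end{equation}

\section{Cyclic homology of a weak crossed product}

The complex $(\wh X,\wh d)$ has components
$\wh X_{rs}\simeq E\ot_A\wt E^{\ot_As}\ot\ov A^{\ot r}\ot{}$, where the final $\ot$ denotes the
quotient by the commutators with $K$. We set $\wh D\coloneqq\wh\psi B\wh\phi$.

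\begin{lemma}\label{key}
The following assertions hold:
\begin{enumerate}
\item Each $\phi\la\bp\ra$ is a $k$-linear combination of brackets of words.
\item If all entries of $\bx$, with at most one exception, are letters, then $\omega[\bx]\in\Lambda$.
\item $B\wh\omega B\wh\phi=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Use induction on the length of $\bp$. By Theorem~\ref{res}(1), $d\la\bp\ra$ is, modulo $G$, a
combination of elements $\la\bp'\ra q$ with $q$ a letter. The map $\xi\phi$ kills $G$, and up to
sign it sends $\la\bp'\ra q$ to $\phi\la\bp'\ra$ with $q$ appended.

(2) Let $N\coloneqq\bigcup_sN^s$. For a word $\bp$ and any $x\in E$ we have
$\psi[\bp,x]=\pm\sigma(\la\bp\ra x)\in G+N$, by Theorem~\ref{res}(3). By~\eqref{inv}, the space
$G+N$ is invariant under $z\mapsto\sigma(zq)$ for every letter $q$. Hence $\psi[\bx]\in G+N$,
by~\eqref{rec}. Item~(1) now gives $\phi\psi[\bx]\in E\Lambda+\Lambda E$, and so
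$\xi\phi\psi[\bx]\in\Lambda$, by~\eqref{xi}. The assertion follows from~\eqref{rec} by induction on
the length of $\bx$.

(3) The space $\wh X$ is spanned by the classes $x_0\la\bp\ra$. By item~(1) and~\eqref{B}, the map
$B\wh\phi$ sends such a class to a combination of brackets in which every entry other than $x_0$ is
a letter. By item~(2), $\wh\omega$ sends these to classes of elements of $\Lambda$, which $B$ kills.
\end{proof}

\begin{remark}
The counterpart of item~(2) is \cite[Proposition~A.5]{GGV}, which is stated with left coefficients
in $\jmath(A)$. Item~(2) places them in $\jmath(K)$, as item~(3) requires.
\end{remark}

\begin{theorem}\label{main}
The triple $(\wh X,\wh d,\wh D)$ is a mixed complex, and its Hochschild, cyclic, negative and
periodic homologies are those of the $K$-algebra $E$. More precisely,
\[
\wh\Phi\coloneqq\wh\phi+t\,\wh\omega B\wh\phi\qquad\text{and}\qquad
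\wh\Psi\coloneqq\sum_{j\ge0}t^j\,\wh\psi(B\wh\omega)^j
\]
are chain maps between $\wh X((t))$ and $\wh C((t))$, with $\wh\Psi\wh\Phi=1$, and
$\wh\Omega\coloneqq\sum_{j\ge0}t^j\,\wh\omega(B\wh\omega)^j$ is a homotopy from $\wh\Phi\wh\Psi$ to
the identity.
\end{theorem}

\begin{proof}
We drop the hats and put $\partial\coloneqq b+tB$. By Proposition~\ref{sdr},
\[
\phi D=(1+b\omega+\omega b)B\phi=B\phi+b\omega B\phi-\omega B\phi d.
\]
Applying $B$ and using $B\omega B\phi=0$, we get $B\phi D=0$. Hence $DD=0$. Also
$dD=\psi bB\phi=-Dd$, so we have a mixed complex. The same equalities give
\[
\partial\Phi=\phi d+t(B\phi+b\omega B\phi)=\phi d+t(\phi D+\omega B\phi d)=\Phi(d+tD).
\]
Since $\omega\Phi=0$ and $\psi\omega=0$, we have $\Psi\Phi=\psi\Phi=1$.

The operators $P\coloneqq1-t\omega B$ and $Q\coloneqq1-tB\omega$ are invertible. They satisfy
$P\Phi=\phi$, $\Psi Q=\psi$ and $P\Omega=\omega=\Omega Q$. Therefore
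\begin{align*}
P(\partial\Omega+\Omega\partial)Q&=P\partial\omega+\omega\partial Q
=b\omega+\omega b+t(B\omega+\omega B)\\
&=\phi\psi-PQ=P(\Phi\Psi-1)Q,
\end{align*}
and so $\partial\Omega+\Omega\partial=\Phi\Psi-1$. In particular $\Phi\Psi$ is a chain map. Since
$\Phi$ is an injective chain map, $\Psi$ is a chain map too. Finally, $\Phi$, $\Psi$ and $\Omega$
are power series in $t$, so they induce homotopy equivalences on all four complexes
in~\eqref{four}.
\end{proof}

\section{The differentials and the spectral sequences}

Let $\tau\colon W\ot A\to E\simeq A\ot W$ be the multiplication map. For a weak crossed product it
is the map induced by $\chi$. Iterating it, we move a sequence $\bw$ of $W$-letters across a
sequence $\ba$ of $A$-letters. We write the result as $\tau(\bw\ot\ba)=\ba'\ot\bw'$, with a sum
understood. Since $\tau(w\ot1)=1\ot w$ and $\tau(1\ot a)=a\ot1$, these maps pass to $\ov A$ and
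$\ov W$. By~\eqref{R}, they send letters of $R$ to letters of $R$.

\begin{lemma}\label{psi}
Let $\bp$ and $\bq$ be words whose heights add up to $m$, and let $x=aw$. Then
\[
\psi[\bp,x,\bq]\equiv\alpha_0+\alpha_1\pmod{N_R^{m-1}},
\]
where $\alpha_0$ and $\alpha_1$ are zero except in the following cases:
\begin{itemize}
\item[-] $\alpha_0=\la\bp,x,\bw;\ba\ra$, if $\bp$ has no $A$-letter and $\bq=(\bw,\ba)$ is ordered.
\item[-] $\alpha_1=\la\bp,a,\bq'\ra w'$, if $\bq$ has no $W$-letter. Here $\tau(w\ot\bq)=\bq'\ot w'$.
\end{itemize}
\end{lemma}

\begin{proof}
For empty $\bq$ this follows from~\eqref{rec}, \eqref{psiword} and Theorem~\ref{res}(3). Appending a
letter $q$ to $\bq$ applies the map $z\mapsto\pm\sigma(zq)$ of~\eqref{rec}. This map preserves
$N_R^{m-1}$, by~\eqref{inv}. It sends $\alpha_0\in G$ to the new $\alpha_0$, by
Theorem~\ref{res}(2). On $\alpha_1$ we may replace $\sigma$ by $h$, by Theorem~\ref{res}(3). If $q$
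is an $A$-letter, we obtain the new $\alpha_1$. If $q$ is a $W$-letter, we obtain an element of
$N_R^m$, because $w'q\in RW$; and in this case $m$ increases by one.
\end{proof}

\subsection{The boundary map}

\begin{proposition}\label{formd}
We have $d=\sum_{l\ge0}d^l$, with $d^l\colon X_{rs}\to X_{r+l-1,s-l}$. On $e=\la\bw;\ba\ra$,
\begin{align*}
(-1)^sd^0e&=\la w_1,\dots,w_sa_1;a_2,\dots,a_r\ra
+\sum_{i=1}^{r-1}(-1)^i\la\bw;\dots,a_ia_{i+1},\dots\ra
+(-1)^r\la\bw;a_1,\dots,a_{r-1}\ra a_r,\\
d^1e&=w_1\la w_2,\dots,w_s;\ba\ra+\sum_{i=1}^{s-1}(-1)^i\la\dots,w_iw_{i+1},\dots;\ba\ra
+(-1)^s\la w_1,\dots,w_{s-1};\ba'\ra w_s',
\end{align*}
where $\tau(w_s\ot\ba)=\ba'\ot w_s'$, and $\sum_{l\ge2}d^le\in N_R^{s-2}$. (If $r=0$, then $d^0=0$.
If $s=0$, then $d^1=0$ and the first term of $d^0e$ is $a_1\la\,;a_2,\dots,a_r\ra$.)
\end{proposition}

\begin{proof}
By~\eqref{psiword}, $de=\psi b'[\bw,\ba]$. The two outer faces, and those containing $a_ia_{i+1}$,
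are evaluated by~\eqref{psiword}. For the face containing $w_iw_{i+1}$, apply Lemma~\ref{psi} with
$m=s-2$. Here $\alpha_0$ is the corresponding term of $d^1e$, and $\alpha_1\in N_R^{s-2}$
by~\eqref{R}. For the face containing $w_sa_1$, apply it with $m=s-1$. Here $\alpha_0$ gives the
first term of $d^0e$ and $\alpha_1$ gives the last term of $d^1e$.
\end{proof}

\begin{remark}\label{same}
We can now check that our maps are those defined in \cite[Section~2]{GGV}. Let
$\sigma^0\colon X_{rs}\to X_{r+1,s}$ be the first summand of~\eqref{h}. In~\cite{GGV}, the map $d^0$
and the restriction of $d^1$ to $X_{0s}$ are as in Proposition~\ref{formd}, and the other components
are defined on $G$ by $d^l=-\sigma^0\sum_{j<l}d^{l-j}d^j$. Our other components send $G$ into $G^+W$,
and on $G^+W$ we have $\sigma^0d^0=hd^0=1$, by~\eqref{hprop}. Applying $\sigma^0$ to
$\sum_{j\le l}d^{l-j}d^j=0$ yields that same recursion, so the differentials agree.

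Put $d^+\coloneqq d-d^0$. The recursion defining the contraction $\ov\sigma$ of~\cite{GGV} unwinds to
$\sum_j(-\sigma^0d^+)^jh$, while $\sigma=\sum_j(1-hd)^jh$. The operators $-\sigma^0d^+$ and $1-hd$
preserve $U$ and agree on it: both kill $G$, and on $G^+W$ we have $hd^0=1$ and $hd^+=\sigma^0d^+$.
Hence $\ov\sigma=\sigma$. Since~\eqref{comp} is also the definition used there, $\phi$, $\psi$,
$\omega$ and $\wh D$ agree as well. Thus, by Lemma~\ref{factor}, Theorem~\ref{main} contains
\cite[Theorem~6.3]{GGV} exactly as stated.
\end{remark}

\subsection{The Connes operator}

Let $\Sh(\bw;\ba)\in C_{r+s}$ be the twisted shuffle product. It is the sum, over all interleavings
of $\bw$ and $\ba$, of the bracket obtained from $(\bw,\ba)$ by moving the $W$-letters to their
positions, each crossing being performed by $-\tau$. The order of the crossings is immaterial, since
two crossings available at the same moment involve disjoint factors. Let $L^s$ be the span of the
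brackets of words of height at most $s$ that contain an $A$-letter belonging to $R$.

\begin{lemma}\label{phi}
We have $\phi\la\bw;\ba\ra\equiv\Sh(\bw;\ba)$ modulo $L^{s-1}$.
\end{lemma}

\begin{proof}
Use induction on $r+s$. Since $\xi\phi$ kills $G$, Proposition~\ref{formd} gives
\[
\phi\la\bw;\ba\ra\equiv\bigl[\phi\la\bw;a_1,\dots,a_{r-1}\ra,a_r\bigr]
+(-1)^r\bigl[\phi\la w_1,\dots,w_{s-1};\ba'\ra,w_s'\bigr]\pmod{\xi\phi(N_R^{s-2})},
\]
where the outer brackets mean appending a letter. The first term is absent if $r=0$, and the second
if $s=0$. Sorting the interleavings by their last letter shows that $\Sh$ satisfies this recursion
exactly. By the inductive hypothesis and~\eqref{R}, $\phi(N_R^{s-2})\subseteq L^{s-2}W$. So all the
errors lie in $L^{s-1}$.
\end{proof}

For $z=a_0w_0\la\bw;\ba\ra\in\wh X_{rs}$, set
\begin{align*}
\wh D^0z&\coloneqq\sum_{j=0}^s(-1)^{js+s}\la w'_{j+1},\dots,w'_s,a_0w_0,w_1,\dots,w_j;\ba'\ra,\\
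\wh D^1z&\coloneqq\sum_{j=0}^r(-1)^{jr+r+s}\,w_0'\la\bw';a_{j+1},\dots,a_r,a_0,a_1',\dots,a_j'\ra.
\end{align*}
In the first line the primes record the crossing of $(w_{j+1},\dots,w_s)$ over $\ba$. In the second
they record that of $(w_0,\bw)$ over $(a_1,\dots,a_j)$. Each summand is well defined, being built
from $\tau$ and a rotation of a circular tensor product. Let $F^s$ be the span of the classes
$x\la\bp\ra$, where $x\in E$ and $\bp$ has height at most $s$ and contains an $A$-letter belonging to
$R$. Define $J^s$ in the same way, with $x\in\jmath(A)$. The next result is
\cite[Proposition~6.6]{GGV}.

\begin{proposition}\label{formD}
We have $\wh Dz\equiv\wh D^0z+\wh D^1z$ modulo $F^{s-1}+J^s$. If $w_0=1$, then
$\wh Dz\equiv\wh D^1z$ modulo $J^{s-1}$.
\end{proposition}

\begin{proof}
Let $n\coloneqq r+s$. By~\eqref{B}, $\wh Dz$ is the sum of the elements
$(-1)^{n|\bp|}\psi[\bp,a_0w_0,\bq]$, over all terms $[\bq,\bp]$ of $\phi\la\bw;\ba\ra$ and all cuts.
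We apply Lemmas~\ref{psi} and~\ref{phi}. The errors of Lemma~\ref{psi} lie in $F^{s-1}$. A term from
$L^{s-1}$ has $\alpha_0\in J^s$ and $\alpha_1\in F^{s-1}$. It remains to consider the shuffles.

The term $\alpha_0$ vanishes unless $\bq=(w_1,\dots,w_j,\ba')$ and $\bp=(w'_{j+1},\dots,w'_s)$ for
some $j$. The sign is then $(-1)^{r(s-j)+n(s-j)}=(-1)^{js+s}$, so these terms add up to $\wh D^0z$.
The term $\alpha_1$ vanishes unless $\bq=(a'_1,\dots,a'_j)$ and $\bp=(\bw',a_{j+1},\dots,a_r)$ for
some $j$. The sign is then $(-1)^{sj+n(n-j)}=(-1)^{jr+r+s}$, so these terms add up to $\wh D^1z$.

If $w_0=1$, then $\psi[\bp,a_0,\bq]=\la\bp,a_0,\bq\ra$ by~\eqref{psiword}. The shuffles give
$\wh D^1z$, and the terms from $L^{s-1}$ land in $J^{s-1}$.
\end{proof}

\subsection{The spectral sequences}

We write $\Ho^K_*$ and $\Ho^A_*$ for Hochschild homology relative to $K$ and to $A$. By
Proposition~\ref{formd}, $(\wh X_{*s},\wh d^0)$ is, up to the sign $(-1)^s$, the normalized complex
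computing $\Ho^K_*(A,E\ot_A\wt E^{\ot_As})$.

Suppose for a moment that $WW\subseteq W$. For a weak crossed product this holds when
$\ima\mathcal F\subseteq K\ot_kV$. Then we can take $R=K$, all the error spaces vanish, and
\begin{equation}\label{exact}
\wh d=\wh d^0+\wh d^1\qquad\text{and}\qquad\wh D=\wh D^0+\wh D^1.
\end{equation}
Moreover, $W$ is a subalgebra of $E$. For a left $W$-module $M$, the space $A\ot M\simeq E\ot_WM$ is a
left $E$-module, and its quotient $\ov A\ot M$ is again a left $W$-module. Starting with $M=E$, we
find that $M_r\coloneqq A\ot\ov A^{\ot r}\ot E$ is an $E$-bimodule on which $W$ acts from the left
through $\tau$. By Proposition~\ref{formd}, $(X_{r*},d^1)$ is obtained by applying $-\ot_EM_r$ to the
normalized bar resolution of $E$ relative to $A$. Hence $(\wh X_{r*},\wh d^1)$ computes
$\Ho^A_*(E,M_r)$. The following result gives \cite[Propositions~6.9 and~6.10]{GGV}.

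\begin{proposition}
The following assertions hold:
\begin{enumerate}
\item For each $r$, the maps $\wh d^1$ and $\wh D^0$ make $\Ho^K_r(A,E\ot_A\wt E^{\ot_A*})$ a mixed
complex, and there is a convergent spectral sequence
\[
E^2_{sr}=\HC_s\bigl(\Ho^K_r(A,E\ot_A\wt E^{\ot_A*})\bigr)\Longrightarrow\HC^K_{r+s}(E).
\]
\item Assume that $WW\subseteq W$. For each $s$, the maps $\wh d^0$ and $\wh D^1$ make
$\Ho^A_s(E,A\ot\ov A^{\ot*}\ot E)$ a mixed complex, and there is a convergent spectral sequence
\[
E^2_{rs}=\HC_r\bigl(\Ho^A_s(E,A\ot\ov A^{\ot*}\ot E)\bigr)\Longrightarrow\HC^K_{r+s}(E).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
By Theorem~\ref{main}, $\HC^K_*(E)$ is the homology of $\bigoplus_{j\ge0}\wh Xt^{-j}$. For item~(1),
filter this complex by giving $\wh X_{rs}t^{-j}$ the weight $s+2j$. By Propositions~\ref{formd}
and~\ref{formD}, $\wh d^0$ preserves the weight, $\wh d^1+t\wh D^0$ lowers it by one, and the rest of
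the differential lowers it by at least two. So the first page is
$\bigoplus_{j\ge0}\Ho_*(\wh X,\wh d^0)t^{-j}$, with the differential induced by $\wh d^1+t\wh D^0$.
Its square is zero. Separating the powers of $t$ gives the identities of a mixed complex, and the
second page is as stated. The filtration is finite in each degree, so the spectral sequence
converges.

For item~(2), use the weight $r+2j$ and~\eqref{exact}. Now $\wh d^1$ preserves the weight,
$\wh d^0+t\wh D^1$ lowers it by one, and $t\wh D^0$ lowers it by two. The same argument applies.
\end{proof}

\end{document}
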